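\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{The Extended Delta Theorem for Paths Under Any Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\aA}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\Hbold}{{\mathbf H}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\Htild}{\tilde{H}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\dinv}{dinv}
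\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\hk}{hk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\subjclass[2020]{Primary: 05E05; Secondary: 16T30}

\begin{abstract}
We generalize the Extended Delta Theorem of Blasiak, Haiman, Morse, Pun
and Seelinger from Dyck paths to paths under a line of arbitrary slope.
We also allow any two Schur functions in place of the complete and
elementary functions that create the decorations and the zero labels.
The result is always a positive sum of LLT polynomials.

We then study the more literal generalization, in which the Delta
operators are kept and $e_n$ is replaced by the rational shuffle
function $e_{m,n}$. Our theorem gives a positive formula for all its
hook coefficients. However, $\Delta_{e_1}e_{m,n}$ is not even monomial
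positive when $m\geq2$ and $n\geq 2m+2$. At $t=0$ this is the exact
range in which positivity fails.
\end{abstract}

\maketitle

\section{Introduction}

We prove a common generalization of two theorems of Blasiak, Haiman,
Morse, Pun and Seelinger: the \emph{Extended Delta Theorem}~\cite{ED}
and the \emph{Shuffle Theorem for paths under any line}~\cite{paths}.
We also disprove a second natural candidate for such a generalization.

The Shuffle Theorem of Carlsson and Mellit~\cite{CM} expresses
$\nabla e_n$ as a sum over labelled Dyck paths. One way to extend it is
to change the slope. This leads to the functions $e_{m,n}$ of the
rational shuffle theorem, conjectured in~\cite{BGSX} and proven by
Mellit~\cite{Mellit}, and then to the arbitrary lines of~\cite{paths}.

Another way is to change the operator. Haglund, Remmel and
Wilson~\cite{HRW} conjectured that $\Delta_{h_l}\Delta'_{e_k}e_n$
enumerates decorated Dyck paths with $l$ zero labels. This was proven
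for $l=0$ by D'Adderio and Mellit~\cite{DM}, and in general
in~\cite{ED}. Recent work at slope one includes the non-symmetric Delta
theorem of Qiu and Zhang~\cite{QZ}, and the proof of the valley version
by Bai, Gu, Lin, Qiu and Zhang~\cite{Theta}.

The result closest to ours is due to Iraci, Pagaria and
Paolini~\cite{IPP}. Building on Gillespie, Gorsky and
Griffin~\cite{GGG}, they proved a shuffle theorem for decorated paths of
rational slope without zero labels, and observed that their argument
applies to every line.

To describe our theorem, let $D_\bb$, for $\bb\in\ZZ^m$, be the Negut
elements~\cite{Negut} of the Schiffmann algebra. For symmetric functions
$f,g$, define
\begin{equation}\label{e:Dcal}
\Dcal_\bb(f,g)=\sum_\rr c_\rr\,D_{\bb+\rr}\cdot1,\quad\text{where}\quad
\sum_\rr c_\rr x^\rr=f(x_1,\dots,x_m)\,g(x_2^{-1},\dots,x_m^{-1}).
\end{equation}
By \cite[Theorem 4.4.1]{ED},
\begin{equation}\label{e:EDside}
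\Dcal_{(1^m)}(h_k,e_l)=\Delta_{h_l}\Delta'_{e_{m-l-1}}e_{m+k-l}
\qquad(0\leq l<m).
\end{equation}
The vector $(1^m)$ lists the south runs of the staircase path.
Theorem~\ref{t:paths} states that if $\bb$ lists the south runs of the
highest path under any line, then
\begin{equation}\label{e:main}
\Dcal_\bb(h_k,e_l)=\sum_{\pi,P}t^{\area(\pi)}q^{\dinv(\pi,P)}x^{\wt_+(P)}.
\end{equation}
Here $\pi$ is a path under that line with $k$ decorations, and $P$ is a
labelling with $l$ zeros. The case $\bb=(1^m)$ is the theorem
of~\cite{ED}, the case $k=l=0$ is that of~\cite{paths}, and the case
$l=0$ is the one treated in~\cite{IPP}. Theorem~\ref{t:general} gives an
LLT expansion of $\Dcal_\bb(f,g)$ for all $f$ and $g$, with positive
coefficients when $f$ and $g$ are Schur functions.

The proof adapts the method of~\cite{ED,paths} and rests on their Cauchy
identity. We index non-symmetric Hall--Littlewood polynomials by real
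vectors, so that the slope of the line acts by translation.

The second candidate is a positive formula for
$\Delta_{h_l}\Delta'_{e_k}e_{m,n}$. Since $e_{1,n}=e_n$, this would also
contain the Extended Delta Theorem. In Theorem~\ref{t:hooks} we obtain
such a formula for every hook coefficient, and indeed for the hook
coefficients of $\Delta_{s_\mu}\Delta'_{s_\nu}e_{m,n}$ for all
$\mu,\nu$. For the whole symmetric function no such formula can exist.
Theorem~\ref{t:range} shows that
\begin{equation}\label{e:iff}
\Delta_{s_\nu}e_{m,n}\big|_{t=0}\text{ is Schur positive for all }\nu
\quad\Longleftrightarrow\quad m=1\text{ or }n\leq2m+1,
\end{equation}
and that outside this range $\Delta_{e_1}e_{m,n}$ already has a negative
monomial coefficient.

We have not determined whether $\Delta_{s_\nu}e_{m,n}$ is Schur positive
for general $t$ throughout the range $n\leq2m+1$.

\section{The Extended Delta Theorem for any line}

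\subsection{Symmetric function side}

Our notation is that of~\cite{ED}. Thus $\Lambda$ is the algebra of
symmetric functions over $\QQ(q,t)$, with Hall inner product
$\langle-,-\rangle$ and involution $\omega s_\lambda=s_{\lambda^*}$. We
write $\langle A\rangle B$ for the coefficient of $A$ in $B$, and put
$M=(1-q)(1-t)$ and $\Omega=\sum_kh_k$. Let
$B_\mu=\sum_{(i,j)\in\mu}q^{i-1}t^{j-1}$. The operators $\Delta_f$,
$\Delta'_f$ and $\nabla$ multiply the modified Macdonald polynomial
$\Htild_\mu$ by $f[B_\mu]$, $f[B_\mu-1]$ and $e_{|\mu|}[B_\mu]$,
respectively. \emph{Positive} means having coefficients in $\NN[q,t]$.

For a Laurent polynomial $\phi$ in $x=x_1,\dots,x_m$, let
\[
\Hbold_q(\phi)=\sum_{w\in S_m}w\biggl(\frac{\phi(x)}
{\prod_{i<j}(1-x_j/x_i)(1-q\,x_i/x_j)}\biggr).
\]
Expanding each $1/(1-q\,x_i/x_j)$ geometrically makes this a series of
irreducible $\GL_m$ characters $\chi_\lambda$. The subscript $\pol$
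keeps the terms with $\lambda_m\geq0$. We apply $\Hbold_q$ to power
series in $t$ one coefficient at a time. Put
\[
\Phi_m(x)=\frac{\prod_{i+1<j\leq m}(1-qt\,x_i/x_j)}
{\prod_{i<j\leq m}(1-t\,x_i/x_j)}.
\]
By \cite[\S3.7]{paths}, for every $\bb\in\ZZ^m$ the function
$\omega(D_\bb\cdot1)$ involves only $s_\lambda$ with
$\ell(\lambda)\leq m$, and it is determined by
\begin{equation}\label{e:Db}
\omega(D_\bb\cdot1)(x_1,\dots,x_m)=\Hbold_q(x^\bb\Phi_m)_{\pol}.
\end{equation}

\begin{defn}\label{d:line}
Given a line $y=\eta-\sigma x$, put $\eta_i=\eta-i\sigma$. Choose
integers $\delta_0,\dots,\delta_m$ with
\[
\delta_i=\fl{\eta_i}\quad(0<i<m),\qquad
\delta_0\geq\fl{\eta_0},\qquad\delta_m\geq\fl{\eta_m}.
\]
We call $\bb=(\delta_0-\delta_1,\dots,\delta_{m-1}-\delta_m)$ a
\emph{line vector}.
\end{defn}

Raising the line slightly and then tilting it changes none of the
$\fl{\eta_i}$. We therefore always take $\sigma$ irrational. Note that
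adding an integer $K$ to $\sigma$ shows that $\bb+(K^m)$ is also a line
vector.

For positive integers $m,n$, the choice $\delta_i=\fl{n-in/m}$ gives a
line vector $\bb(m,n)$, whose entries differ by at most one. The rational
shuffle function is $e_{m,n}=D_{\bb(m,n)}\cdot1$; see
\cite[\S\S3.6--3.7]{paths}.

\subsection{The combinatorial side}

Fix the data of Definition~\ref{d:line}. Following~\cite{IPP}, we draw
decorations as north steps.

\begin{defn}
A \emph{decorated path} $\pi$ is given by integers $y_0,\dots,y_m$ and
$\tau\in\NN^m$ satisfying
\begin{equation}\label{e:heights}
y_0=\delta_0,\qquad y_m=\delta_m,\qquad y_i\leq\delta_i\quad(0<i<m),
\end{equation}
and $y_i-\tau_i\leq y_{i-1}$ for all $i$. In \emph{column} $i$, the path
runs south from $(i-1,y_{i-1})$ to $(i-1,y_i-\tau_i)$, and then north to
$(i-1,y_i)$. It then steps east to $(i,y_i)$. Either run may consist of
a single point. We set $\area(\pi)=\sum_i(\delta_i-y_i)$.

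A \emph{partial labelling} $P$ assigns elements of $\NN$ to the south
steps, strictly increasing down each column, with no $0$ in column $1$.
Its weight $x^{\wt_+(P)}$ is the product of $x_c$ over the non-zero
labels $c$.
\end{defn}

If $c$ is not a label in column $i$, the \emph{$c$-gap} of that column is
the lattice point of its south run having the labels less than $c$ above
it and the others below. A lattice point \emph{sees} a step if the line
of slope $-\sigma$ through the point crosses the step.

\begin{defn}\label{d:dinv}
The statistic $\dinv(\pi,P)$ is the sum, over pairs of columns $i<j$, of
the following two numbers.
\begin{enumerate}
\item[(i)] The number of south steps $S$ in column $j$ such that the
label $c$ of $S$ is absent from column $i$, and the $c$-gap of column $i$
sees $S$. If $i=1$, steps labelled $0$ are not counted.
\item[(ii)] The number of lattice points on the north run of column $j$,
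endpoints included, which see a north step of column $i$.
\end{enumerate}
\end{defn}

Our generalization is the following theorem, proven in \S\ref{s:stable}.

\begin{thm}\label{t:paths}
For every line vector $\bb$ and all $k,l\geq0$, identity~\eqref{e:main}
holds, with the sum over decorated paths $\pi$ having $k$ north steps and
partial labellings $P$ having $l$ zeros.
\end{thm}

\begin{example}
Take $m=2$, $\eta=3.1$, $\sigma$ close to $3/2$, and
$\delta=(3,1,0)$, so that $\bb=(2,1)$. For $k=l=1$, three paths admit
partial labellings. Those with $y_1=1$ and $\tau=(1,0)$ or $(0,1)$
contribute $e_3$ and $e_2e_1+(q-1)e_3$. The one with $y_1=0$ and
$\tau=(0,1)$ contributes $te_3$. The total is
$s_{21}+(1+q+t)s_{111}=(D_{3,0}+D_{2,1})\cdot1$.
\end{example}

\begin{remark}
Take $\eta=m$, $\sigma$ slightly less than $1$, and $\delta_i=m-i$. The
left side of~\eqref{e:main} is then~\eqref{e:EDside}. After the columns
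are numbered from right to left, the right side is term by term the sum
in \cite[Theorem 5.1.1]{ED}. So this case is the Extended Delta Theorem.
\end{remark}

\section{Non-symmetric Hall--Littlewood polynomials with real indices}

\subsection{Background}

Call $\xi\in\RR^m$ \emph{generic} if the fractional parts $\{\xi_i\}$ are
distinct. Let $w\in S_m$ be such that $w^{-1}(1),\dots,w^{-1}(m)$ are in
the same relative order as these fractional parts. In terms of the
twisted polynomials of \cite[\S4.3]{paths}, set
\[
\sE_\xi(x)=E^w_{\fl\xi}(x;q^{-1}),\qquad \sF_\xi(x)=F^w_{\fl\xi}(x;q).
\]
As $\xi$ ranges over a coset of $\ZZ^m$, each family is a basis of the
Laurent polynomials. The operators
\[
T_i=s_i+(1-q)\frac{x_i}{x_i-x_{i+1}}(1-s_i)
\]
are invertible, commute with multiplication by $s_i$-invariant
functions, and satisfy $T_i\,x_{i+1}T_i=q\,x_i$. They are obtained from
the operators in~\cite{paths} by inverting $q$ and multiplying by $q$.
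Let $I(\cdot)$ denote the truth value of a statement. The recurrence in
\cite[\S4.3]{paths} then reads
\begin{align}
\sE_\xi&=x^{\fl\xi}&&\text{if }\fl{\xi_1}\geq\dots\geq\fl{\xi_m},
\label{e:init}\\
\sE_\xi&=q^{-I(\xi_i>\xi_{i+1})}\,T_i\,\sE_{s_i\xi}
&&\text{if }\{\xi_i\}<\{\xi_{i+1}\}.\label{e:rec}
\end{align}

We need three further known identities. Write $\xi^\circ$ for the
reversal of $\xi$. By \cite[Lemma 6.3.3]{ED},
\begin{equation}\label{e:F=E}
\sF_\xi(x_1,\dots,x_m)=\sE_{\xi^\circ}(x_m,\dots,x_1).
\end{equation}
The Cauchy identity \cite[Theorem 5.1.1]{paths} says that, for generic
$\theta\in[0,1)^r$,
\begin{equation}\label{e:Cauchy}
\frac{\prod_{i<j\leq r}(1-qt\,x_iz_j)}{\prod_{i\leq j\leq r}(1-t\,x_iz_j)}
=\sum_{\aA\in\NN^r}t^{|\aA|}\,\sE_{\theta+\aA}(x)\,\sF_{\theta+\aA}(z).
\end{equation}
Finally, combining~\eqref{e:F=E} with the two descriptions of LLT series
in \cite[\S4.4]{paths}, which are recalled in \cite[\S6.2]{ED}, gives
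\begin{equation}\label{e:series}
\langle\chi_\lambda\rangle\,\Hbold_q\bigl(\sE_\zeta(x)\sF_\xi(x^{-1})\bigr)
=\langle\sF_\zeta\rangle\,\chi_\lambda\sF_\xi\qquad(\zeta-\xi\in\ZZ^m).
\end{equation}

\subsection{Factorization and translation}

The next lemma recasts the factorization lemma and the winding
permutation identity of \cite[\S\S4.3, 5.2]{paths}.

\begin{lemma}\label{l:shift}
Let $\xi\in\RR^m$ be generic.
\begin{enumerate}
\item[(i)] If $\fl{\xi_m}\leq\fl{\xi_i}$ for all $i$, then
$\sE_\xi=x_m^{\fl{\xi_m}}\sE_{(\xi_1,\dots,\xi_{m-1})}(x_1,\dots,x_{m-1})$.
\item[(ii)] If $\zeta=\xi+(c,\dots,c)$ with $c\in\RR$, then
$\sE_\zeta=x^{\fl\zeta-\fl\xi}\,\sE_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{e:init} if $\xi_1>\dots>\xi_{m-1}$.
By~\eqref{e:rec}, its truth is unaffected by permuting the first $m-1$
entries.

Part (ii) follows from~\eqref{e:init} if $\xi$ is decreasing. It remains
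to show that it holds for $\xi$ if and only if it holds for $s_i\xi$. We
may assume $\{\xi_i\}<\{\xi_{i+1}\}$. Put $\rr=\fl\zeta-\fl\xi$ and
$\epsilon=I(\xi_i>\xi_{i+1})$.

If $r_i=r_{i+1}$, then $\{\zeta_i\}<\{\zeta_{i+1}\}$ and $x^\rr$ commutes
with $T_i$, so~\eqref{e:rec} gives the equivalence. Otherwise
$r_{i+1}=r_i+1$ and $\{\zeta_i\}>\{\zeta_{i+1}\}$. In this case
$x^\rr T_i=q\,T_i^{-1}x^{s_i\rr}$, and~\eqref{e:rec} gives
\[
\sE_\zeta=q^{1-\epsilon}\,T_i^{-1}\sE_{s_i\zeta},\qquad
x^\rr\sE_\xi=q^{1-\epsilon}\,T_i^{-1}\bigl(x^{s_i\rr}\sE_{s_i\xi}\bigr).
\]
The equivalence again follows.
\end{proof}

\subsection{Pieri rules and LLT polynomials}

For $J\subseteq[m]$, let $\varepsilon_J$ be its indicator vector. For
generic $\xi$ and $\tau\in\NN^m$, define
\begin{align*}
\ov_J(\xi)&=\bigl|\{(i<j): i\in J,\ j\notin J,\ \xi_i<\xi_j<\xi_i+1\}\bigr|,\\
d(\xi,\tau)&=\sum_{i<j}\bigl|\{\xi_j,\xi_j+1,\dots,\xi_j+\tau_j\}\cap
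(\xi_i,\xi_i+\tau_i)\bigr|.
\end{align*}

\begin{lemma}\label{l:Pieri}
For every generic $\xi$,
\[
e_k(x)\,\sE_\xi=\sum_{|J|=k}q^{\ov_J(\xi)}\sE_{\xi+\varepsilon_J},\qquad
h_k(x)\,\sE_\xi=\sum_{|\tau|=k}q^{d(\xi,\tau)}\sE_{\xi+\tau}.
\]
\end{lemma}

\begin{proof}
If the fractional parts decrease, the first rule is
\cite[Lemma 6.3.2]{ED}. If they increase, the second is
\cite[Lemma 6.3.5]{ED}, rewritten using~\eqref{e:F=E} and an integer
translation.

A symmetric function $f(x)$ commutes with $T_i$, so~\eqref{e:rec} implies
\begin{equation}\label{e:swap}
\langle\sE_\zeta\rangle f\,\sE_\xi
=q^{I(\zeta_i>\zeta_{i+1})-I(\xi_i>\xi_{i+1})}\,
\langle\sE_{s_i\zeta}\rangle f\,\sE_{s_i\xi}.
\end{equation}
It therefore suffices to check that our two statistics change under
$s_i$ by the exponent in~\eqref{e:swap}. Only the pair $(i,i+1)$ matters.

For $\zeta=\xi+\varepsilon_J$, the difference
$\ov_J(\xi)-\ov_{s_iJ}(s_i\xi)$ is $1$ if entry $i$ overtakes entry
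$i+1$, is $-1$ if the reverse occurs, and is $0$ otherwise. This is the
required exponent.

For $\zeta=\xi+\tau$, suppose first that $[\xi_i,\zeta_i]$ and
$[\xi_{i+1},\zeta_{i+1}]$ are disjoint. Then both the change in $d$ and
the exponent vanish. Otherwise, points of $\xi_{i+1}+\ZZ$ and of
$\xi_i+\ZZ$ alternate along the intersection, and
$d(\xi,\tau)-d(s_i\xi,s_i\tau)$ is the number of the former minus the
number of the latter. Inspecting the two endpoints shows that this equals
$I(\xi_{i+1}>\xi_i)+I(\zeta_{i+1}<\zeta_i)-1$, as required.
\end{proof}

\begin{defn}
For generic $\xi$ and $\zeta\in\xi+\ZZ^m$, let
\[
N_{\zeta/\xi}(X;q)=\sum_{J_1,J_2,\dots}\ \prod_{c\geq1}
q^{\ov_{J_c}(\xi+\varepsilon_{J_1}+\dots+\varepsilon_{J_{c-1}})}\,x_c^{|J_c|},
\]
summed over sequences of subsets of $[m]$ with
$\sum_c\varepsilon_{J_c}=\zeta-\xi$. Put
$N^\circ_{\zeta/\xi}=N_{\zeta^\circ/\xi^\circ}$.
\end{defn}

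\begin{prop}\label{p:LLT}
The function $N_{\zeta/\xi}$ is symmetric and Schur positive. For
$f\in\Lambda$,
\begin{equation}\label{e:matrix}
\langle\sE_\zeta\rangle f\,\sE_\xi=\langle\omega f,N_{\zeta/\xi}\rangle,
\qquad
\langle\sF_\zeta\rangle f\,\sF_\xi=\langle\omega f,N^\circ_{\zeta/\xi}\rangle.
\end{equation}
Moreover, $\omega N^\circ_{\zeta/\xi}$ involves only $s_\lambda$ with
$\ell(\lambda)\leq m$, and
\begin{equation}\label{e:pol}
\Hbold_q\bigl(\sE_\zeta(x)\sF_\xi(x^{-1})\bigr)_{\pol}
=(\omega N^\circ_{\zeta/\xi})(x_1,\dots,x_m).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{l:Pieri}, the coefficient of $x_1^{k_1}x_2^{k_2}\cdots$ in
$N_{\zeta/\xi}$ is $\langle\sE_\zeta\rangle\,e_{k_1}e_{k_2}\cdots\sE_\xi$.
This proves symmetry and the first formula in~\eqref{e:matrix}. The
second follows from~\eqref{e:F=E}. Taking $f=s_\lambda$ gives the bound
on $\ell(\lambda)$, and comparison with~\eqref{e:series}
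gives~\eqref{e:pol}.

By~\eqref{e:swap}, permuting $\xi$ and $\zeta$ simultaneously changes
$N_{\zeta/\xi}$ only by a power of $q$. When the fractional parts
decrease, $N_{\zeta/\xi}$ is the function $N_{\fl\zeta/\fl\xi}$ of
\cite[\S5.2]{ED}. That function is a power of $q$ times a vertical strip
LLT polynomial, so it is Schur positive by the theorem of Grojnowski and
Haiman~\cite{GH}.
\end{proof}

\section{The stable identity}\label{s:stable}

\subsection{}

Fix the data of Definition~\ref{d:line}. To each integer sequence $y$
satisfying~\eqref{e:heights}, attach $\area(y)=\sum_i(\delta_i-y_i)$ and
the vectors $\alpha,\beta\in\RR^m$ with entries
\[
\alpha_i=\eta_{i-1}-y_{i-1},\qquad\beta_i=\eta_{i-1}-y_i.
\]
These are the depths below the line at which a path enters and leaves
column $i$. Both vectors are generic because $\sigma$ is irrational, and
$\beta-\alpha\in\ZZ^m$. A prime on a vector denotes deletion of its first
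entry. For $f,g\in\Lambda$ and $\tau,\rho\in\NN^m$ with $\rho_1=0$, put
\[
C_{y,\tau,\rho}(f,g)=t^{\area(y)}\,
\bigl\langle\omega f,N_{(\beta+\tau)/\beta}\bigr\rangle\,
\bigl\langle\omega g,N^\circ_{(\alpha'+\rho')/\alpha'}\bigr\rangle.
\]
The sums in the next theorem range over all such $y,\tau,\rho$.

\begin{thm}\label{t:general}
For every line vector $\bb\in\ZZ^m$ and all $f,g\in\Lambda$,
\begin{multline}\label{e:stable}
x^\bb f(x_1,\dots,x_m)\,g(x_2^{-1},\dots,x_m^{-1})\,\Phi_m(x)\\
=\sum_{y,\tau,\rho}C_{y,\tau,\rho}(f,g)\,
\sE_{\beta+\tau}(x)\,\sF_{\alpha+\rho}(x^{-1}).
\end{multline}
Consequently,
\begin{equation}\label{e:general}
\Dcal_\bb(f,g)=\sum_{y,\tau,\rho}C_{y,\tau,\rho}(f,g)\,
N^\circ_{(\beta+\tau)/(\alpha+\rho)}(X;q).
\end{equation}
In particular, $\Dcal_\bb(s_\mu,s_\nu)$ is Schur positive for all
$\mu,\nu$.
\end{thm}

\begin{proof}
Use~\eqref{e:Cauchy} with $r=m-1$, $\theta_i=\{\eta_i\}$ and
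$z_j=x_{j+1}^{-1}$. Writing $a_i=\delta_i-y_i$, we have
$\theta+\aA=\alpha'$, so
\begin{equation}\label{e:step1}
\Phi_m=\sum_yt^{\area(y)}\,\sE_{\alpha'}(x_1,\dots,x_{m-1})\,
\sF_{\alpha'}(x_2^{-1},\dots,x_m^{-1}).
\end{equation}

The entries of $\alpha'$ are non-negative, whereas $\fl{\alpha_1}\leq0$
and $\fl{\eta_m-\delta_m}\leq0$. Also, $\beta$ is obtained by adding
$\sigma$ to every entry of $(\alpha',\eta_m-\delta_m)$. The two parts of
Lemma~\ref{l:shift} therefore give
\[
\sE_\beta(x)=x_m^{\fl{\eta_m}-\delta_m}
\prod_{i=1}^mx_i^{\fl{\eta_{i-1}}-\fl{\eta_i}}\cdot
\sE_{\alpha'}(x_1,\dots,x_{m-1}).
\]
Similarly, Lemma~\ref{l:shift}(i) and~\eqref{e:F=E} give, for every
allowed $\rho$,
\begin{equation}\label{e:step2}
\sF_{\alpha+\rho}(x^{-1})=x_1^{\delta_0-\fl{\eta_0}}\,
\sF_{\alpha'+\rho'}(x_2^{-1},\dots,x_m^{-1}).
\end{equation}
The monomial factors in these two formulas have product $x^\bb$.

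Now multiply~\eqref{e:step1} by $x^\bb g(x_2^{-1},\dots,x_m^{-1})$.
Expand $g\,\sF_{\alpha'}$ by~\eqref{e:matrix} and apply the two formulas
above. This proves~\eqref{e:stable} for $f=1$. Multiplying by $f(x)$ and
expanding $f\,\sE_\beta$ by~\eqref{e:matrix} proves it in general.

Next apply $\Hbold_q$ to~\eqref{e:stable} and take polynomial parts.
By~\eqref{e:Db} and~\eqref{e:pol}, the images under $\omega$ of the two
sides of~\eqref{e:general} agree in $m$ variables. Both images involve
only Schur functions with at most $m$ rows, so they are equal. Positivity
follows from Proposition~\ref{p:LLT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:paths}]
Take $f=h_k$ and $g=e_l$ in~\eqref{e:general}. A non-zero term has
$|\tau|=k$ and $\alpha\leq\beta+\tau$, so $(y,\tau)$ is a decorated path
with $k$ north steps. A point sees a step exactly when its depth below
the line lies between the depths of the ends of the step. The north run
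of column $i$ occupies the depths $[\beta_i,\beta_i+\tau_i]$. Hence
Lemma~\ref{l:Pieri} identifies the first inner product in
$C_{y,\tau,\rho}$ as $q^{d(\beta,\tau)}$, which accounts for
Definition~\ref{d:dinv}(ii).

The second inner product forces $\rho=\varepsilon_{J_0}$ with
$J_0\subseteq\{2,\dots,m\}$ and $|J_0|=l$. A term of
$N^\circ_{(\beta+\tau)/(\alpha+\rho)}$ chooses further sets of columns
$J_1,J_2,\dots$. Placing the label $c$ in the columns belonging to $J_c$
identifies these choices with the partial labellings.

Because the vectors are reversed, the exponent of $q$ at stage $c$ counts
pairs $i<j$ with $j\in J_c$ and $i\notin J_c$ such that the $c$-gap of
column $i$ sees the step labelled $c$ in column $j$. At stage $0$, column
$1$ is omitted. This is Definition~\ref{d:dinv}(i).
\end{proof}

\section{Hook coefficients of Delta operators}

\subsection{Background on the Schiffmann algebra}\label{ss:background}

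We use the following facts from \cite[\S\S2.3, 3]{paths} and
\cite[\S\S3--4]{ED}. Define operators $D_a$ and $E_a$ on $\Lambda$ by
\begin{equation}\label{e:Da}
\omega D_a\omega=\langle z^{-a}\rangle\,\Omega[X/z]\,\Omega[-zMX]^\perp,
\qquad E_a=\nabla^ae_1\nabla^{-a}.
\end{equation}
In particular, $D_0=1-M\Delta_{e_1}$. Define linear maps on Laurent
polynomials in $z_1,\dots,z_n$ by
$\psi(z^\aA)=D_{a_1}\cdots D_{a_n}$ and
$\psi^{\op}(z^\aA)=E_{a_n}\cdots E_{a_1}$. Then
\begin{equation}\label{e:CT}
\omega(\psi(\phi)\cdot1)=\langle z^0\rangle\,\phi(z)
\prod_i\Omega[X/z_i]\prod_{i<j}\Omega[-Mz_i/z_j].
\end{equation}
The Negut element $D_\aA$ acts as $\psi(\phi_\aA)$ for a Laurent
polynomial $\phi_\aA$, and one may take
$\phi_{\aA+(k^n)}=(z_1\cdots z_n)^k\phi_\aA$. For $D_\aA\cdot1$,
formula~\eqref{e:CT} also holds with
$z^\aA/\prod_{i<n}(1-qt\,z_i/z_{i+1})$ in place of $\phi_\aA$. Put
$D^{\op}_\aA=\psi^{\op}(\phi_\aA)$; this is $E_{a_n,\dots,a_1}$
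in~\cite{ED}.

A south-east path $\gamma$ from $(0,n)$ to $(m,0)$ is \emph{admissible}
if its first step is south and its last step is east. Let
$\bb(\gamma)\in\NN^m$ list its south runs, and let $\gamma^*$ be its
transpose. By \cite[Proposition 4.3.3]{ED},
\begin{equation}\label{e:D=E}
D_{\bb(\gamma)}=D^{\op}_{\bb(\gamma^*)}.
\end{equation}
By \cite[Lemma 4.1.2, Corollary 4.3.4 and the proof of Theorem 4.4.1]{ED},
\begin{align}
\Delta_f\,\psi^{\op}(\phi)\cdot1&=\psi^{\op}(f(z)\phi)\cdot1,\label{e:Delta1}\\
\Delta_f\Delta'_g\,D^{\op}_\aA\cdot1&=\sum_\rr c_\rr\,D^{\op}_{\aA+\rr}\cdot1,
\label{e:Delta2}
\end{align}
where $\sum c_\rr z^\rr=z_1^Kf(z_1,\dots,z_n)\,g(z_2,\dots,z_n)$. The
integer $K$ is arbitrary, since $D_\aA^{\op}\cdot1$ does not depend
on~$a_1$.

\subsection{Transposition of hook coefficients}

Let $\hk(G)=(\omega G)[1-u]$. If $G$ has degree $n>0$, then
\[
\hk(G)=(1-u)\sum_{j=0}^{n-1}(-u)^j\langle G,s_{(j+1,1^{n-j-1})}\rangle.
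\]
It is standard that $\Htild_\mu[1]=1$, and that
$\hk(\Htild_\mu)=\prod(\chi-u)$, the product being over the monomials
$\chi$ of $B_\mu$. In the coprime case the next proposition is the
$m\leftrightarrow n$ symmetry of the torus knot invariants of Gorsky and
Negut~\cite{GN}, from whom we borrow the use of residues.

\begin{prop}\label{p:transpose}
If $\aA\in\NN^n$ and $a_1>0$, then
$\hk(D^{\op}_\aA\cdot1)=\hk(D_\aA\cdot1)$.
\end{prop}

\begin{proof}
The summation formula for Macdonald Pieri coefficients (see~\cite{GHXZ})
states that $(E_a\Htild_\mu)[1]=h_{a-1}[1-MB_\mu]$ for $a\geq1$.
By~\eqref{e:Delta1}, removing the leftmost factor of
$E_{a_n}\cdots E_{a_1}\cdot1$ before evaluating at $X=1$ thus has the
effect of replacing $z_n^{a_n}$ by
\[
h_{a_n-1}[1-M(z_1+\dots+z_{n-1})]
=\langle z_n^0\rangle\,\frac{z_n^{a_n-1}}{1-1/z_n}\prod_{i<n}\Omega[-Mz_i/z_n].
\]
By induction on $n$, every polynomial $\phi$ divisible by
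$z_1\cdots z_n$ satisfies
\[
(\psi^{\op}(\phi)\cdot1)[1]=\langle z^0\rangle\,\phi(z)
\prod_i\frac{1/z_i}{1-1/z_i}\prod_{i<j}\Omega[-Mz_i/z_j].
\]
Replace $\phi$ by $\phi\prod_i(z_i-u)$, use~\eqref{e:Delta1} on the left,
and use~\eqref{e:CT} with $X=1-u$ on the right. For these $\phi$ we obtain
\begin{equation}\label{e:large}
\hk(\psi^{\op}(\phi)\cdot1)=\hk(\psi(\phi)\cdot1).
\end{equation}

For $k\geq0$, put $L(k)=\hk(D^{\op}_{\aA+(k^n)}\cdot1)$ and
$L'(k)=\hk(D_{\aA+(k^n)}\cdot1)$. By~\eqref{e:large}, these agree for
large $k$. Give $q,t,u$ generic complex values with $0<|q|,|t|<1$. We
claim that, for all $k\geq0$, both sequences are finite sums of terms
$p(k)\vartheta^k$, with $p$ a polynomial and $\vartheta\neq0$. Two such
sums which agree for large $k$ are equal, so the claim gives
$L(0)=L'(0)$.

For $L(k)=\hk(\nabla^kD_\aA^{\op}\cdot1)$, the claim follows by expanding
in the Macdonald basis. By~\eqref{e:CT}, $L'(k)$ is the integral, over
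the circles $|z_i|=2$ and with respect to $\prod dz_i/(2\pi\sqrt{-1})$, of
\[
z_1^{a_1+k-1}\prod_{j=2}^n\frac{z_j^{a_j+k}}{z_j-qt\,z_{j-1}}\
\prod_{j=1}^n\frac{z_j-u}{z_j-1}\
\prod_{i<j}\frac{(z_j-z_i)(z_j-qt\,z_i)}{(z_j-q\,z_i)(z_j-t\,z_i)}.
\]
Integrate in the order $z_1,z_2,\dots$. The hypothesis on $\aA$ makes
every displayed exponent non-negative, so there is never a pole at
$z_j=0$. Poles involving later variables lie outside the contour. The
remaining poles are at $1$, or at $q$, $t$ or $qt$ times an earlier pole,
and so are non-zero constants. Each iterated residue therefore has the
claimed form.
\end{proof}

\begin{thm}\label{t:hooks}
Let $\gamma$ be an admissible path with $n$ south steps, and put
$\aA=\bb(\gamma^*)$. Let $\nu$ have at most $n-1$ parts, choose
$K\geq\nu_1$, and put $\nu^c=(K-\nu_{n-1},\dots,K-\nu_1)$. Then
\begin{equation}\label{e:hooks}
\hk\bigl(\Delta_f\Delta'_{s_\nu}D_{\bb(\gamma)}\cdot1\bigr)
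=\hk\bigl(\Dcal_{\aA+(K^n)}(f,s_{\nu^c})\bigr).
\end{equation}
If $\aA$ is a line vector, then~\eqref{e:general} gives a positive
formula for every hook coefficient of
$\Delta_{s_\mu}\Delta'_{s_\nu}D_{\bb(\gamma)}\cdot1$. This applies to
$\Delta_{s_\mu}\Delta'_{s_\nu}e_{m,n}$ for all $m,n$, with
$\aA=\bb(n,m)$.
\end{thm}

\begin{proof}
Apply~\eqref{e:D=E}, and then~\eqref{e:Delta2} with $g=s_\nu$. Each
resulting index $\aA+\rr$ satisfies the hypothesis of
Proposition~\ref{p:transpose}. Since
\[
z_1^Ks_\nu(z_2,\dots,z_n)=(z_1\cdots z_n)^Ks_{\nu^c}(z_2^{-1},\dots,z_n^{-1}),
\]
that proposition and~\eqref{e:Dcal} give~\eqref{e:hooks}. The remaining
assertions follow from Theorem~\ref{t:general}.
\end{proof}

The restriction on $\nu$ loses nothing, since otherwise $\Delta'_{s_\nu}$
vanishes in degree $n$. As a special case, the hook coefficients of
$\Delta_{h_l}\Delta'_{e_k}e_{m,n}$ are those of the path
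sum~\eqref{e:main} for $\bb(n,m+n)$, with $l$ north steps and $n-k-1$
zeros.

\section{The range of positivity at $t=0$}

\subsection{}

\begin{thm}\label{t:range}
Let $m,n$ be positive integers.
\begin{enumerate}
\item[(i)] If $m\geq2$ and $n\geq2m+2$, then neither
$\Delta_{e_1}e_{m,n}$ nor $\Delta'_{e_1}e_{m,n}$ is monomial positive,
even at $t=0$.
\item[(ii)] If $m=1$ or $n\leq2m+1$, then
$\Delta_{s_\nu}e_{m,n}|_{t=0}$ is Schur positive for every $\nu$.
\end{enumerate}
\end{thm}

The polynomials $\Htild_\mu(X;q,0)$ form a basis over $\QQ(q)$. Hence
$\Delta_f$ specializes at $t=0$, with eigenvalues
$f(1,q,\dots,q^{\mu_1-1})$. For the rest of the paper we set $t=0$ and
write
\[
\widehat\Delta_f=\omega\Delta_f\omega,\qquad J_a=\omega D_a\omega,
\qquad\text{so that}\quad\widehat\Delta_{e_1}=\frac{J_0-1}{q-1}.
\]
Square brackets now also denote $q$-integers and $q$-binomial
coefficients.

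The $J_a$ are Jing's operators~\cite{Jing}. For a partition $\lambda$
with $\ell$ parts,
$H_\lambda=J_{\lambda_1}\cdots J_{\lambda_\ell}\cdot1=\sum_\kappa
K_{\kappa\lambda}(q)s_\kappa$ is Schur positive. The $H_\lambda$ form the
basis dual to the Hall--Littlewood polynomials $P_\lambda(X;q)$ under
$\langle-,-\rangle$. Jing's relation
$J_aJ_b-qJ_bJ_a=qJ_{a+1}J_{b-1}-J_{b-1}J_{a+1}$ yields
\begin{equation}\label{e:Jing}
\begin{gathered}
J_aJ_{a+1}=qJ_{a+1}J_a,\qquad J_0J_2=qJ_2J_0+(q-1)J_1^2,\\
J_0J_3=qJ_3J_0+(q^2-1)J_2J_1.
\end{gathered}
\end{equation}
Let $\lambda$ be the decreasing rearrangement of $\bb=\bb(m,n)$.
By~\eqref{e:CT}, $\omega e_{m,n}=J_{b_1}\cdots J_{b_m}\cdot1$. By the
first relation in~\eqref{e:Jing}, this is a power of $q$ times
$H_\lambda$. It therefore suffices to study $\widehat\Delta_fH_\lambda$.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{t:range}(i)]
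Write $n=a(m+1)+r$ with $0\leq r\leq m$, so that $a\geq2$. Put
$\kappa=((a+1)^r,a^{m+1-r})$ and
$c(q)=\langle J_0H_\lambda,s_\kappa\rangle$.

The function $s_\kappa$ does not occur in $H_\lambda$, because $\kappa$
has $m+1$ parts. Every Schur function occurring in $H_\lambda$ or
$J_0H_\lambda$ has at most $m+1$ rows, and so its shape dominates
$\kappa$. Up to a power of $q$, the coefficient of the monomial
$x^{\kappa^*}$ in both $\Delta_{e_1}e_{m,n}$ and $\Delta'_{e_1}e_{m,n}$
is therefore $c(q)/(q-1)$.

Let $g_j=h_j[(q-1)X]$. By~\eqref{e:Da}, the adjoint of $J_0$ is
$\sum_jg_jh_j^\perp$. Thus
$c(q)=\langle P_\lambda\rangle\sum_jg_j\,h_j^\perp s_\kappa$, and this
coefficient can be computed in $m$ variables. We have
\[
\sum_jz^j(h_j^\perp s_\kappa)(x)=s_\kappa(z,x_1,\dots,x_m)
=(z\,x_1\cdots x_m)^a\bigl(e_r(x)+z\,e_{r-1}(x)\bigr).
\]
Setting $\mu=\lambda-(a^m)$, we obtain
\begin{equation}\label{e:c}
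c(q)=\langle P_\mu\rangle\,(e_r\,g_a+e_{r-1}\,g_{a+1}).
\end{equation}
Here $\mu$ has size $a+r$, and its $m$ entries differ by at most one.

The Cauchy formula, principal specialization and Pieri rule
\cite[III, (4.4), \S2 Example 1, and (3.2)]{Mac} give
\begin{align*}
g_j&=\sum_{|\pi|=j}q^{|\pi|+n(\pi)}\prod_{i=1}^{\ell(\pi)}(1-q^{-i})\,P_\pi,\\
\langle P_\mu\rangle\,e_{|\mu|-|\pi|}P_\pi
&=\prod_i\qbin{\mu_i^*-\mu^*_{i+1}}{\mu_i^*-\pi_i^*},
\end{align*}
where $n(\pi)=\sum(i-1)\pi_i$. Hence~\eqref{e:c} is a sum over the
partitions $\pi$ of $a$ or $a+1$ for which $\mu/\pi$ is a vertical strip.
There is at least one such $\pi$, since $\ell(\mu)=\min(m,a+r)\geq r$.
Every term is positive for real $q>1$, so $c\neq0$.

Suppose that each of these $\pi$ has at least two parts. Then the
non-zero polynomial $c(q)/(q-1)$ vanishes at $q=1$, so it has a negative
coefficient.

Otherwise some $\pi$ is a single row, which forces $\mu_1\geq a\geq2$ and
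$\mu_2\leq1$. Since $m\geq2$, we must have $\mu=(2,1^{m-1})$, $a=2$ and
$r=m-1$. Summing the terms for $\pi=(2),(1,1),(2,1),(1,1,1)$ gives
\begin{align*}
\frac{c(q)}{q-1}&=q+[m-1](q^2-1)(1+q)+\qbin{m-1}{2}(q^2-1)(q^3-1)\\
&=q^{2m-3}(1+q+q^2)-q^{m-2}(1+q).
\end{align*}
The coefficient of $q^{m-2}$ is $-1$.
\end{proof}

\begin{example}
At $q=t=0$, the operator $J_0$ prefixes a zero to the index of a Schur
function, and $s_{0,4,3}=s_{3,2,2}$. Thus
$\omega\Delta_{e_1}e_{2,7}$ has constant term $s_{43}-s_{322}$. The
Hilbert series $\langle\Delta_{e_1}e_{2,7},h_1^7\rangle$ then has
constant term $14-21=-7$.
\end{example}

\subsection{The remaining cases}

\begin{proof}[Proof of Theorem~\ref{t:range}(ii)]
We begin with a reduction used by Haglund, Rhoades and
Shimozono~\cite{HRS}. If $\pi$ has $k$ parts, with multiplicities
$m_1,m_2,\dots$, then
\[
P_\pi(1,q,\dots,q^{\ell-1};q)=q^{n(\pi)-\binom k2}
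\frac{[k]!}{\prod_i[m_i]!}\,e_k(1,q,\dots,q^{\ell-1}).
\]
Since $s_\nu=\sum_\pi K_{\nu\pi}(q)P_\pi$, the operator
$\widehat\Delta_{s_\nu}$ is an $\NN[q]$-linear combination of the
$\widehat\Delta_{e_k}$. So we need only treat these. For $m=1$ they give
positive results by~\eqref{e:EDside} and Theorem~\ref{t:general}, because
$\Delta_{e_k}=\Delta'_{e_k}+\Delta'_{e_{k-1}}$.

Now let $n\leq2m+1$. In degree $n$, put $A_d=H_{(2^d,1^{n-2d})}$ and
$C_d=H_{(3,2^d,1^{n-2d-3})}$. Our $H_\lambda$ is one of these functions.
Using~\eqref{e:Jing} and $J_0\cdot1=1$, we find that $J_0=Q+(q-1)R$ on
their span, where $QH_\pi=q^{\ell(\pi)}H_\pi$ and
\[
RA_d=q^{d-1}[d]\,A_{d-1},\qquad
RC_d=q^d[d]\,C_{d-1}+q^d[2]\,A_{d+1}.
\]
Since $R$ increases the number of parts by one, $QR=qRQ$.

Let $\mathrm e(z)=\sum_jz^j/\bigl((1-q)^j[j]!\bigr)$. We have
$\mathrm e(-zq^\ell)/\mathrm e(-z)=\prod_{i=0}^{\ell-1}(1+zq^i)$, so a
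comparison of eigenvalues gives
$\sum_kz^k\widehat\Delta_{e_k}=\mathrm e(-zJ_0)/\mathrm e(-z)$. The
$q$-binomial theorem gives $\mathrm e(U+V)=\mathrm e(U)\mathrm e(V)$
whenever $VU=qUV$. Taking $U=(1-q)zR$ and $V=-zQ$, we obtain
\[
\sum_kz^k\widehat\Delta_{e_k}H_\lambda
=\prod_{i=0}^{\ell(\lambda)-1}(1+zq^i)\ \sum_jz^j\frac{R^j}{[j]!}H_\lambda.
\]
Positivity now follows from the formulas
\begin{align*}
\frac{R^j}{[j]!}A_d&=q^{jd-\binom{j+1}2}\qbin dj A_{d-j},\\
\frac{R^j}{[j]!}C_d&=q^{jd-\binom j2}\left(\qbin djC_{d-j}
+\Bigl(\qbin d{j-1}+q\qbin{d+1}{j-1}\Bigr)A_{d+2-j}\right).
\end{align*}
Both hold by induction on $j$. The only step that is not immediate is the
identity
\[
[2]\qbin dj+q\,[d+2-j]\Bigl(\qbin d{j-1}+q\qbin{d+1}{j-1}\Bigr)
=[j+1]\Bigl(\qbin dj+q\qbin{d+1}j\Bigr).
\]
To verify it, substitute
\[
[d+2-j]\qbin{d+1}{j-1}=[j]\qbin{d+1}j,\qquad
[d+2-j]\qbin d{j-1}=([j]-1)\qbin dj+\qbin{d+1}j.\qedhere
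\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Theta} H. Bai, F. Gu, Z. Lin, D. Qiu and M. Zhang,
\emph{A proof of the Theta conjecture}, arXiv:2611.12451.

\bibitem{BGSX} F. Bergeron, A. Garsia, E. Sergel Leven and G. Xin,
\emph{Compositional $(km,kn)$-shuffle conjectures}, Int. Math. Res. Not.
(2016), 4229--4270.

\bibitem{ED} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. H. Seelinger,
\emph{A proof of the Extended Delta Conjecture}, Forum Math. Pi
\textbf{11} (2023), e6. Numbering refers to the arXiv version.

\bibitem{paths} J. Blasiak, M. Haiman, J. Morse, A. Pun and
G. H. Seelinger, \emph{A shuffle theorem for paths under any line}, Forum
Math. Pi \textbf{11} (2023), e5; arXiv:2102.07931.

\bibitem{CM} E. Carlsson and A. Mellit, \emph{A proof of the shuffle
conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem{DM} M. D'Adderio and A. Mellit, \emph{A proof of the
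compositional Delta conjecture}, Adv. Math. \textbf{402} (2022), 108342.

\bibitem{GHXZ} A. Garsia, J. Haglund, G. Xin and M. Zabrocki,
\emph{Some new symmetric function tools and their applications}, J. Comb.
\textbf{10} (2019), 655--674.

\bibitem{GGG} M. Gillespie, E. Gorsky and S. T. Griffin,
\emph{A combinatorial skewing formula for the Rise Delta Theorem},
arXiv:2408.12543.

\bibitem{GN} E. Gorsky and A. Negut, \emph{Refined knot invariants and
Hilbert schemes}, J. Math. Pures Appl. \textbf{104} (2015), 403--435.

\bibitem{GH} I. Grojnowski and M. Haiman, \emph{Affine Hecke algebras and
positivity of LLT and Macdonald polynomials}, manuscript (2007).

\bibitem{HRW} J. Haglund, J. B. Remmel and A. T. Wilson, \emph{The Delta
Conjecture}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4029--4057.

\bibitem{HRS} J. Haglund, B. Rhoades and M. Shimozono,
\emph{Hall--Littlewood expansions of Schur delta operators at $t=0$},
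S\'em. Lothar. Combin. \textbf{79}, Art. B79c.

\bibitem{IPP} A. Iraci, R. Pagaria and G. Paolini, \emph{Falling stars: a
fall-decorated rational shuffle theorem}, arXiv:2508.20935.

\bibitem{Jing} N. Jing, \emph{Vertex operators and Hall--Littlewood
symmetric functions}, Adv. Math. \textbf{87} (1991), 226--248.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, second ed., Oxford University Press, 1995.

\bibitem{Mellit} A. Mellit, \emph{Toric braids and $(m,n)$-parking
functions}, Duke Math. J. \textbf{170} (2021), 4123--4169.

\bibitem{Negut} A. Negut, \emph{The shuffle algebra revisited}, Int.
Math. Res. Not. (2014), 6242--6275.

\bibitem{QZ} D. Qiu and M. Zhang, \emph{The nonsymmetric compositional
Delta theorem}, arXiv:2604.10226.

\end{thebibliography}

\end{document}
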